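\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\der}{\mathrm d}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\T}{\mathcal T}
\newcommand{\NT}{\mathcal N}
\newcommand{\pin}{\partial_{\mathrm{in}}}
\newcommand{\pout}{\partial_{\mathrm{out}}}

\title[Broken scattering relation without a foliation]{A non-trapping Finsler manifold is determined by its broken scattering relation}
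\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a compact non-trapping Finsler manifold with boundary is determined up to isometry by its broken scattering relation. The dimension is any $n\geq2$, and we assume no foliation, no reversibility and no convexity of the boundary. Trapped geodesics are allowed if they avoid the boundary and form a set of codimension at least two, whereas uniqueness always fails if they fill an open set. For fiberwise real analytic metrics no geometric assumption is needed. In particular, every compact Riemannian surface with boundary is determined by its broken scattering relation.
\end{abstract}

\maketitle

\section{Introduction}

Send two geodesics into a Finsler manifold from its boundary. If they meet, record their initial vectors and the sum of the lengths they have travelled, but neither the meeting point nor the two separate lengths. This record is the broken scattering relation. De Hoop, Ilmavirta, Lassas and Saksala \cite{dHILS} proved that it determines a compact Finsler manifold if the dimension is at least three, the metric is reversible, and there is a strictly convex foliation. In this paper we remove all three conditions. What remains is a condition on trapped geodesics, and some condition of this kind is necessary.

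\subsection*{Statement of the results}

Throughout, $M$ is a smooth compact manifold of dimension $n\geq2$, every component of which has non-empty smooth boundary. A Finsler function $F\colon TM\to[0,\infty)$ is smooth and positive off the zero section, is positively homogeneous of degree one, and has a positive definite fundamental tensor $g_y=\frac12\p_y^2F^2$ at every $y\neq0$. It is \emph{reversible} if $F(-y)=F(y)$. We write $\pi\colon TM\to M$ for the projection, $SM$ for the unit sphere bundle, $\phi_t$ for the geodesic flow, and $\gamma_v(t)=\pi(\phi_tv)$. The restriction of $TM$ to $\p M$ is $\p TM$. The unit vectors in it that point strictly inward and strictly outward form the sets $\pin SM$ and $\pout SM$. For $v\in\pin SM$, let $\tau(v)\in(0,\infty]$ be the first positive time at which $\gamma_v$ is on $\p M$.

\begin{definition}\label{def:R}
For $v,w\in\pin SM$ and $t>0$ we write $vR_tw$ if $\gamma_v(t_1)=\gamma_w(t_2)$ for some $t_1\in(0,\tau(v))$ and $t_2\in(0,\tau(w))$ with $t_1+t_2=t$. The family $(R_t)_{t>0}$ is the \emph{broken scattering relation}.
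\end{definition}

\begin{definition}\label{def:same}
Two Finsler manifolds $(M_1,F_1)$ and $(M_2,F_2)$ have \emph{the same broken scattering data} if there are a diffeomorphism $\xi\colon\p M_1\to\p M_2$ and a vector bundle isomorphism $\Xi\colon\p TM_1\to\p TM_2$ over $\xi$ such that
\begin{enumerate}[(i)]
\item $\Xi=\der\xi$ on $T\p M_1$, and $\Xi$ takes inward vectors to inward vectors;
\item $F_1=F_2\circ\Xi$ on $\p TM_1$;
\item $vR^{(1)}_tw$ if and only if $\Xi(v)R^{(2)}_t\Xi(w)$, for all $v,w\in\pin SM_1$ and $t>0$.
\end{enumerate}
A diffeomorphism $\Psi\colon M_1\to M_2$ \emph{extends} $\Xi$ if $\Psi|_{\p M_1}=\xi$ and $\der\Psi|_{\p TM_1}=\Xi$.
\end{definition}

These are the data of \cite[theorem 4]{dHILS}. A vector $u\in SM$ is \emph{trapped} if $\gamma_u$ stays in $M$ for all positive and all negative times. The trapped vectors form a compact flow-invariant set $\T$, and $(M,F)$ is \emph{non-trapping} if $\T=\emptyset$.

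\begin{theorem}\label{thm:main}
Let $(M_1,F_1)$ and $(M_2,F_2)$ be compact Finsler manifolds of dimension $n\geq2$ with the same broken scattering data. If $(M_1,F_1)$ is non-trapping, then there is a diffeomorphism $\Psi\colon M_1\to M_2$ that extends $\Xi$ and satisfies $F_1=F_2\circ\der\Psi$.
\end{theorem}

\begin{remark}
In definition~\ref{def:R} one could let the geodesics continue after a tangential contact with $\p M$, or let them meet on $\p M$. We use the relation only for geodesics that leave $M$ transversely at their first return to the boundary. For those, the variants differ at most at the value $t=\tau(v)+\tau(w)$, so all our results hold for each variant.

For irreversible $F$ we follow \cite{dHILS}: both geodesics start at the boundary. Letting the second one run towards the boundary gives a different problem, which has the additional gauge $F\mapsto F+\der h$ with $h|_{\p M}=0$ and is not studied here. For reversible $F$ the two problems are the same.
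\end{remark}

Theorem~\ref{thm:main} is a special case of a result that allows trapping. We say that $u\in S_xM$ \emph{refocuses} if there is $c\neq0$ such that $\gamma_u$ stays in $M$ between the times $0$ and $c$, and $\gamma_{u'}(c)=\gamma_u(c)$ for all $u'\in S_xM$ near $u$. This is much stronger than having a conjugate point. For $U\subset M$ we write $SU=SM\cap\pi^{-1}(U)$.

\begin{definition}\label{def:exceptional}
A non-empty open set $D\subset\intr M$ is \emph{exceptional} if both of the following hold.
\begin{enumerate}[(E1)]
\item For each $x\in D$, the set $SU\setminus\T$ is disconnected for every sufficiently small neighborhood $U$ of $x$.
\item The vectors that refocus are dense in $SD\setminus\T$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:trapped}
Let $(M_1,F_1)$ and $(M_2,F_2)$ be compact Finsler manifolds of dimension $n\geq2$ with the same broken scattering data, and let $\T_1$ be the trapped set of $(M_1,F_1)$. Suppose that $(M_1,F_1)$ has no exceptional set, and that
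\begin{equation}\label{eq:cond}
\text{$F_1$ and $F_2$ are reversible,\quad or\quad $\pi(\T_1)\cap\p M_1=\emptyset$.}
\end{equation}
Then there is a diffeomorphism $\Psi\colon M_1\to M_2$ that extends $\Xi$ and satisfies $F_1=F_2\circ\der\Psi$ on $SM_1\setminus\T_1$. If $\T_1$ has empty interior, then $\Psi$ is an isometry.
\end{theorem}

Following \cite{dHILS}, a \emph{strictly convex foliation} is given by a smooth function $q\colon M\to[0,S]$ such that $q^{-1}(0)=\p M$, the set $q^{-1}(S)$ has empty interior, and each level $q^{-1}(s)$ with $s<S$ is regular and has $(q\circ\gamma)''(0)<0$ for all geodesics $\gamma$ tangent to it at time $0$.

\begin{corollary}\label{cor:cases}
Two compact Finsler manifolds of dimension $n\geq2$ with the same broken scattering data are isometric, by a map extending $\Xi$, in each of the following cases.
\begin{enumerate}[(a)]
\item $(M_1,F_1)$ has a strictly convex foliation.
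\item Condition \eqref{eq:cond} holds, and $\T_1$ has topological dimension at most $2n-3$.
\item Condition \eqref{eq:cond} holds, $\T_1$ has empty interior, and no geodesic of $M_1$ has conjugate points of multiplicity $n-1$.
\end{enumerate}
\end{corollary}

Case (a) contains the main theorem of \cite{dHILS}, and shows that reversibility and the bound $n\geq3$ are not needed there. The next result shows that the set $SM_1\setminus\T_1$ in theorem~\ref{thm:trapped} is optimal up to closure, and that the hypothesis on exceptional sets cannot simply be deleted.

\begin{theorem}\label{thm:nonunique}
Let $n\geq2$.
\begin{enumerate}[(i)]
\item If the trapped set of $(M,F)$ has non-empty interior, then there is a Finsler function $F'$ on $M$ that is not isometric to $F$ and has the same broken scattering data. It differs from $F$ only in trapped directions, and it is reversible if $F$ is.
\item There are two irreversible Finsler functions $F_1,F_2$ on the closed $n$-ball, with strictly convex boundary and the same broken scattering data, such that no diffeomorphism $\Psi$ extending $\Xi$ satisfies $F_1=F_2\circ\der\Psi$ on $SM\setminus\T_1$.
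\end{enumerate}
\end{theorem}

Thus, if no trapped geodesic touches the boundary and there is no exceptional set, a Finsler manifold is determined by its broken scattering relation if and only if its trapped set has empty interior. We do not know whether this equivalence holds with no hypothesis at all. Two borderline cases with a nowhere dense trapped set remain open. In the first there is an exceptional set, which forces $\T$ to have codimension exactly one. In the second a trapped geodesic touches the boundary and one of the metrics is irreversible.

\subsection{Riemannian and elastic metrics}

A Finsler function is \emph{fiberwise real analytic} if it is real analytic on each $T_xM\setminus0$. This class contains the Riemannian metrics, the Randers metrics, and the metrics that govern the fastest waves in anisotropic elasticity \cite[section 2]{dHILS-bdf}. For these metrics trapping does no harm.

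\begin{theorem}\label{thm:analytic}
Let $(M_1,F_1)$ and $(M_2,F_2)$ be any compact Finsler manifolds of dimension $n\geq2$ with the same broken scattering data. Then there is a diffeomorphism $\Psi\colon M_1\to M_2$ that extends $\Xi$ and satisfies $F_1=F_2\circ\der\Psi$ on a non-empty open cone in every tangent space. If $F_1$ and $F_2$ are fiberwise real analytic, then $\Psi$ is an isometry.
\end{theorem}

In \cite{dHILS} the analytic case was proved for reversible metrics with strictly convex boundary in dimension $n\geq3$. The Riemannian problem was solved for $n\geq3$, with no geometric assumptions, by Kurylev, Lassas and Uhlmann \cite{KLU}. In dimension two it was solved for simple metrics by Ilmavirta, Liu and Saksala \cite{ILS}. To our knowledge, theorem~\ref{thm:analytic} is the first result that covers all compact Riemannian surfaces with boundary.

\subsection{Related problems}

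The proofs in \cite{KLU,dHILS,ILS} reduce the problem to the boundary distance functions. On a Finsler manifold these functions see only the directions of geodesics that minimize up to the boundary \cite{dHILS-bdf}, and the foliation is used in \cite{dHILS} to reach the other directions. For simple irreversible metrics, stable recovery from travel time data is studied in \cite{dHIKS}. Uhlmann and Zhai \cite{UZ} have recently used part of the Riemannian broken scattering relation in nonlinear elasticity. Meyerson \cite{Mey} reconstructs a Riemannian manifold from stitching data, in which the two lengths $t_1$ and $t_2$ are known separately. Our main task is to separate these lengths when only their sum is known.

The lens data consist of the lengths and exit vectors of unbroken geodesics. Alexakis and Lassas \cite{AL} have shown that they determine a non-trapping Riemannian surface with convex boundary. In Finsler geometry they do not determine even a simple manifold \cite{Iva}; see \cite{ES} for the resulting gauge.

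Several ingredients below come from earlier work. The detection of focusing from first-order information goes back to the families of focusing directions of \cite{KLU}. So does the use of the fact that a shortest geodesic from the boundary has no conjugate points, whose Finsler version is \cite[lemma 3.8]{dHILS-bdf}. The formula for the exit time is from \cite{dHILS}. Extending two lens equivalent metrics by a common exterior and conjugating their flows is a standard device, used for non-convex boundaries in \cite{SU,GMT}.

\section{Outline of the proof}

In this section we state the intermediate results and deduce theorems~\ref{thm:main}, \ref{thm:trapped} and~\ref{thm:analytic} from them. The plan is as follows.
\begin{itemize}
\item The relation is a countable union of submanifolds, up to a negligible set. By Baire's theorem and the first variation formula, generic intersections in $M_1$ correspond locally to intersections in $M_2$, with the two lengths shifted by $c$ and $-c$.
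\item We let the two geodesics merge. A non-zero shift then produces a self-intersection at conjugate points, and a geodesic has only finitely many of those. Hence the data determine, locally, which geodesics pass through a common point. This step does not depend on the dimension or on the lengths of the geodesics.
\item It follows that a non-zero shift is a distance between conjugate points. So the shift vanishes for geodesics that have not yet met a conjugate point. These cover the manifold and give the diffeomorphism.
\item We then determine the exit vectors and the jets of the metric at the boundary, and obtain a conjugacy of the two flows off the trapped set.
\item By Sard's theorem, the conjugacy can fail to be the identity only where the trapped set separates the sphere bundle.
\end{itemize}

\subsection{Auxiliary results}

Until section~\ref{sec:nonunique}, the manifolds $(M_1,F_1)$ and $(M_2,F_2)$ have the same broken scattering data. We embed $M_i$ in a closed $n$-manifold $\widetilde M_i$ and extend $F_i$ to it, so that the flow $\phi^i_t$ is complete. We fix $\rho>0$ such that conjugate points are at least $\rho$ apart along unit speed geodesics of both extensions.

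We use $\Xi$ to identify $\pin SM_1$ with $\pin SM_2$, and call this manifold $\Gamma$. For $a=(v,t)\in\Gamma\times\R$ and $c\in\R$ we put
\[
u_i(a)=\phi^i_tv,\qquad P_i(a)=\gamma^i_v(t),\qquad a+c=(v,t+c).
\]
The flow is transverse to $\Gamma$, so $u_i$ is a local diffeomorphism into $S\widetilde M_i$ and $P_i$ is a submersion. We identify the tangent space at $a$ with $T_v\Gamma\oplus\R$, which does not depend on $t$, and define the $(n-1)$-dimensional subspace
\[
K_i(a)=\ker\der_aP_i\subset T_v\Gamma\oplus\R .
\]

Let $\Gamma_i^*$ be the set of $v\in\Gamma$ such that $\tau_i(v)<\infty$ and the exit vector $\sigma_i(v)=u_i(v,\tau_i(v))$ is transverse to the boundary. Put $\Gamma^*=\Gamma_1^*\cap\Gamma_2^*$.

\begin{lemma}[Proven in section~\ref{sec:pencils}]\label{lma:generic}
The set $\Gamma^*$ is open and dense in $\Gamma$, and $\sigma_i$ maps it diffeomorphically onto an open dense subset of $\pout SM_i$. The vectors $u_i(v,t)$ with $v\in\Gamma^*$ and $0<t<\tau_i(v)$ are dense in $S(\intr M_i)\setminus\T_i$. Moreover, $\tau_1=\tau_2$ on $\Gamma$.
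\end{lemma}

From now on we write $\tau=\tau_1=\tau_2$ and
\[
\Omega=\{(v,t);\ v\in\Gamma,\ 0<t<\tau(v)\},\qquad \Omega^*=\Omega\cap(\Gamma^*\times\R).
\]
The function $\tau$ is lower semicontinuous, so $\Omega$ is open, and $\Omega^*$ is open and dense in it. The map $u_i$ is injective on $\Omega$. We write $\overline\Omega$ for the closure in $\Gamma\times\R$.

\begin{proposition}[Proven in section~\ref{sec:pencils}]\label{prop:K}
We have $K_1=K_2$ on $\overline\Omega$.
\end{proposition}

\begin{proposition}[Proven in section~\ref{sec:diffeo}]\label{prop:diffeo}
There are a diffeomorphism $\Psi\colon M_1\to M_2$ extending $\Xi$ and an open set $G\subset\Omega$ such that
\[
P_1(G)=\intr M_1\qquad\text{and}\qquad\Psi\circ P_1=P_2\ \text{ on }G.
\]
The set $G$ contains all $(v,t)\in\Omega$ with $t<\rho$.
\end{proposition}

In the next two statements we use $\Psi$ to identify $M_1=M_2=M$. A function is \emph{flat} at a point if it vanishes there to infinite order.

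\begin{proposition}[Proven in section~\ref{sec:boundary}]\label{prop:boundary}
If \eqref{eq:cond} holds, then $\sigma_1=\sigma_2$ on $\Gamma^*$, and $F_1-F_2$ is flat at every point of $\p TM\setminus0$.
\end{proposition}

\begin{proposition}[Proven in section~\ref{sec:trapped}]\label{prop:dichotomy}
If \eqref{eq:cond} holds, then $F_1=F_2$ on $SM_1\setminus\T_1$, or else $(M_1,F_1)$ has an exceptional set.
\end{proposition}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of theorem~\ref{thm:analytic}]
Differentiating $\Psi\circ P_1=P_2$ in $t$ gives $\der\Psi\circ u_1=u_2$ on $G$. Hence $F_1=F_2\circ\der\Psi$ on the cone over $u_1(G)$. This cone is open and meets every interior tangent space. Over the boundary the equality holds by assumption. As $T_xM_1\setminus0$ is connected, the analytic case follows by continuation in each fiber.
\end{proof}

\begin{proof}[Proof of theorems~\ref{thm:trapped} and~\ref{thm:main}]
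The first claim of theorem~\ref{thm:trapped} follows from propositions~\ref{prop:diffeo} and~\ref{prop:dichotomy}, and the second follows by continuity. If $\T_1=\emptyset$, then \eqref{eq:cond} holds, and (E1) fails because $SU$ is connected for every ball $U$. This gives theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of corollary~\ref{cor:cases}]
(a) Suppose $\T_1\neq\emptyset$, and let $u$ minimize $q\circ\pi$ on $\T_1$. By invariance, $(q\circ\gamma_u)'(0)=0$ and $(q\circ\gamma_u)''(0)\geq0$, which forces $q(\pi u)=S$. So $\pi(\T_1)$ lies in the nowhere dense closed set $q^{-1}(S)\subset\intr M_1$. Thus \eqref{eq:cond} holds, $\T_1$ has empty interior, and (E1) fails on every open set.

(b) A subset of dimension at most $m-2$ of a connected $m$-manifold has empty interior and does not disconnect it \cite[chapter IV]{HW}. Applying this to $SU$, for balls $U$ and $m=2n-1$, shows that (E1) fails.

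(c) A vector that refocuses produces conjugate points of multiplicity $n-1$, so (E2) fails.
\end{proof}

\section{From the broken scattering relation to pencils of geodesics}\label{sec:pencils}

In this section we prove lemma~\ref{lma:generic} and proposition~\ref{prop:K}.

\subsection{Generic geodesics}

Call a unit vector \emph{regular} if its geodesic is transverse to $\p M_i$ at every contact and visits $\widetilde M_i\setminus M_i$ at arbitrarily large positive and negative times. Almost every vector in $S\widetilde M_i\setminus\T_i$ is regular. Indeed, the unit vectors tangent to $\p M_i$ form a manifold of dimension $2n-3$, so their orbits fill a null set. The second property follows from Poincar\'e recurrence for the Liouville measure.

\begin{proof}[Proof of lemma~\ref{lma:generic}]
By transversality $\Gamma_i^*$ is open, $\tau_i$ is smooth on it, and $\sigma_i$ is a diffeomorphism onto an open subset of $\pout SM_i$. The set of regular vectors is invariant, and the flow is transverse to $\pin SM_i$ and $\pout SM_i$. So almost every vector in these two hypersurfaces is regular. Hence $\Gamma_i^*$ and $\sigma_i(\Gamma_i^*)$ are dense. A regular vector over $\intr M_i$ equals $u_i(v,t)$ with $v\in\Gamma_i^*$ and $0<t<\tau_i(v)$. Since $\Gamma^*$ is open and dense in $\Gamma_i^*$, the first two claims follow.

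On $\Gamma^*$ we have $\tau_i(v)=\frac12\sup\{t;\ vR^{(i)}_tv\}$, so $\tau_1=\tau_2$ there. Suppose that $\tau_2(v)<T<\tau_1(v)$ for some $v\in\Gamma$. Then $\tau_1>T$ near $v$. The map $P_2$ is open and sends $(v,\tau_2(v))$ to $\p M_2$. So arbitrarily near this point there is an open set of points $(v',t')$ with $P_2(v',t')\notin M_2$. Taking one with $v'\in\Gamma^*$ gives $\tau_2(v')<T<\tau_1(v')$, a contradiction. The opposite inequality is excluded in the same way.
\end{proof}

\subsection{Jacobi fields}

We use the standard theory of Jacobi fields, which along a Finsler geodesic $\gamma$ has the Riemannian form with respect to the inner product $g_{\dot\gamma}$; see \cite{BCS,Shen}. For a unit vector $A$, let $p_A=\p_yF(A)$. This is the covector $g_A(A,\cdot)$, and $p_A(A)=1$.

For $X=(Y,\delta)\in T_v\Gamma\oplus\R$, the field $J_X(t)=\der_{(v,t)}P_i(X)$ is a Jacobi field along $\gamma^i_v$. The map $X\mapsto J_X$ is injective, and its image contains every Jacobi field that vanishes at two different times. Hence
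\begin{equation}\label{eq:conjugate}
t\neq t'\text{ are conjugate along }\gamma^i_v\iff K_i(v,t)\cap K_i(v,t')\neq0 .
\end{equation}
The first variation formula reads
\begin{equation}\label{eq:variation}
p_{u_i(a)}\big(\der_aP_i(X)\big)=\theta(X),\qquad\text{where }\ \theta(Y,\delta)=p_v(\der\pi\,Y)+\delta .
\end{equation}
By (i) and (ii) of definition~\ref{def:same}, the one-form $\theta$ is the same for $i=1$ and $i=2$. It is invariant under $a\mapsto a+c$ for constant $c$, and it vanishes on $K_i$.

\begin{lemma}\label{lma:wronskian}
Suppose $K_i(v,t_1)=K_i(v,t_2)$. There is $\kappa>0$ with the following property. If $t_j^k\to t_j$ for $j=1,2$ and $K_i(v,t_1^k)=K_i(v,t_2^k)$, then
\[
t_2^k-t_2=(\kappa+o(1))(t_1^k-t_1).
\]
Both $\kappa$ and $1/\kappa$ are bounded in terms of a bound for $|t_2-t_1|$, uniformly in $v$.
\end{lemma}

\begin{proof}
Take a non-zero $X\in K_i(v,t_1)$ and $X_k\in K_i(v,t_1^k)$ with $X_k\to X$. Write $J=J_X$ and $J_k=J_{X_k}$, and let a prime denote the covariant derivative. The Wronskian $g_{\dot\gamma}(J',J_k)-g_{\dot\gamma}(J,J_k')$ is constant in time. Since $J(t_j)=0$ and $J_k(t_j^k)=0$, its value at $t_j$ is $-(t_j^k-t_j)(|J'(t_j)|^2+o(1))$. Comparing $j=1$ with $j=2$ gives the claim with $\kappa=|J'(t_1)|^2/|J'(t_2)|^2$. The bounds follow from Gr\"onwall's inequality on the compact manifold $\widetilde M_i$.
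\end{proof}

\subsection{Matched pairs}

The intersections in $M_i$ are parametrized by
\[
Z_i=\{(a,b)\in\Omega\times\Omega;\ P_i(a)=P_i(b)\},\qquad Z_i^*=Z_i\cap(\Omega^*\times\Omega^*).
\]
The set $Z_i$ is a manifold of dimension $3n-2$. Its two projections to $\Omega$ are submersions, so $Z_i^*$ is open and dense in it. Define $\Sigma((v,t),(w,s))=(v,w,t+s)$. Equality of the broken scattering relations gives
\begin{equation}\label{eq:data}
\Sigma(Z_1^*)=\Sigma(Z_2^*).
\end{equation}

\begin{definition}
A pair $(a,b)\in Z_1^*$ is \emph{matched} if there are a smooth real function $c$ and a smooth map $\chi$ into $M_2$, defined near $x=P_1(a)$, such that
\begin{equation}\label{eq:matched}
P_2\big(a'+c(P_1a')\big)=\chi(P_1a'),\qquad P_2\big(b'-c(P_1b')\big)=\chi(P_1b')
\end{equation}
for all $a'$ near $a$ and $b'$ near $b$, and the arguments of $P_2$ lie in $\Omega^*$. We call the number $c=c(x)$ a \emph{shift} of the pair. Matched pairs in $Z_2^*$ are defined by exchanging the indices.
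\end{definition}

Differentiating \eqref{eq:matched} along the fibers of $P_1$ and comparing dimensions gives
\begin{equation}\label{eq:shift}
P_2(a+c)=P_2(b-c),\qquad K_2(a+c)=K_1(a),\qquad K_2(b-c)=K_1(b).
\end{equation}

\begin{lemma}\label{lma:matched}
Matched pairs are dense in $Z_1$, and likewise in $Z_2$.
\end{lemma}

\begin{proof}
Let $Z_i'$ be the open set of those $(a,b)\in Z_i^*$ for which the vectors $A=u_i(a)$ and $B=u_i(b)$ satisfy $p_A(B)\neq-1$ and $p_B(A)\neq-1$. A hyperplane meets a strictly convex hypersurface in a null set, so $Z_i^*\setminus Z_i'$ has measure zero. A vector in the kernel of $\der\Sigma$ has the form $(\delta\p_t,-\delta\p_t)$, and it is tangent to $Z_i$ only if $\delta(A+B)=0$. On $Z_i'$ we have $A+B\neq0$. So $\Sigma$ is an immersion on $Z_i'$.

Let $U\subset Z_1'$ be non-empty and open. Cover $Z_2^*$ by countably many compact sets $Q_j$, each of which either has measure zero or lies in an open subset of $Z_2'$ on which $\Sigma$ is an embedding. By \eqref{eq:data}, the relatively closed sets $U\cap\Sigma^{-1}(\Sigma(Q_j))$ cover $U$. By Baire's theorem one of them contains a non-empty open set $U'$. This $Q_j$ is not a null set, because $\Sigma(U')$ has positive $(3n-2)$-dimensional Hausdorff measure. Inverting the embedding, we obtain a smooth function $c$ on $U'$ such that
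\[
(a+c,\,b-c)\in Z_2'\qquad\text{for all }(a,b)\in U'.
\]

Put $y=P_2(a+c)=P_2(b-c)$, $A=u_2(a+c)$ and $B=u_2(b-c)$. For $X\in K_1(a)$ the vector $(X,0)$ is tangent to $Z_1$. Let $\dot c$ and $\dot y$ be the derivatives of $c$ and $y$ along it. From $y=P_2(b-c)$ we get $\dot y=-\dot cB$. From $y=P_2(a+c)$ and \eqref{eq:variation} we get $p_A(\dot y)=\theta(X)+\dot c=\dot c$. Therefore
\[
\dot c\,(1+p_A(B))=0,
\]
and so $\dot c=0$ and $\dot y=0$. The same holds along $(0,X)$ with $X\in K_1(b)$. These two kinds of vectors span the kernel of the differential of the submersion $Z_1\ni(a,b)\mapsto x=P_1(a)$. Hence $c$ and $y$ are locally smooth functions of $x$. Since both projections $Z_1\to\Omega$ are open, this gives \eqref{eq:matched} at every point of $U'$.
\end{proof}

\begin{lemma}\label{lma:limit}
For every $(a,b)\in Z_1^*$ there is $c\in\R$ such that $a+c$ and $b-c$ lie in $\overline\Omega$ and \eqref{eq:shift} holds.
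\end{lemma}

\begin{proof}
Take matched pairs $(a_k,b_k)\to(a,b)$. Their shifts $c_k$ are bounded, because $a_k+c_k\in\Omega$ and $\tau$ is finite and continuous on $\Gamma^*$. Pass to a convergent subsequence.
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:K}]
Fix $v\in\Gamma^*$, write $\gamma=\gamma^2_v$, and consider
\[
\Pi=\{(t_1,t_2);\ 0\leq t_1<t_2\leq\tau(v),\ \gamma(t_1)=\gamma(t_2),\ K_2(v,t_1)=K_2(v,t_2)\}.
\]
We claim that $\Pi$ is finite. It is compact, since $t_2-t_1\geq\rho$ on it by \eqref{eq:conjugate}. Suppose that $(t_1,t_2)\in\Pi$ is a limit of other points $(t_1^k,t_2^k)\in\Pi$. By lemma~\ref{lma:wronskian} we have $t_1^k\neq t_1$ for large $k$, and $(t_2^k-t_2)/(t_1^k-t_1)\to\kappa>0$. Difference quotients of the identity $\gamma(t_1^k)=\gamma(t_2^k)$ then give $\dot\gamma(t_1)=\kappa\dot\gamma(t_2)$. Both velocities are unit vectors, so they are equal, and $\dot\gamma(t_2-t_1)=v$. This is impossible: at times in $(0,\tau(v)]$ the geodesic is either in the interior or leaving the manifold. The claim follows.

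For $0<t<\tau(v)$ apply lemma~\ref{lma:limit} to the pair $a=b=(v,t)$. It gives $c$ with $t\pm c\in[0,\tau(v)]$ and
\[
\gamma(t+c)=\gamma(t-c),\qquad K_2(v,t+c)=K_1(v,t)=K_2(v,t-c).
\]
If $c\neq0$, then $t$ is the midpoint of a pair in $\Pi$. So $K_1(v,t)=K_2(v,t)$ for all but finitely many $t$. By continuity the equality holds on $\Omega^*$, and hence on $\overline\Omega$.
\end{proof}

We write $K=K_1=K_2$ on $\overline\Omega$. By \eqref{eq:conjugate} the two metrics have the same conjugate times there, and \eqref{eq:shift} now gives
\begin{equation}\label{eq:gap}
K(a+c)=K(a),\qquad K(b-c)=K(b),\qquad\text{and}\qquad c=0\ \text{ or }\ |c|\geq\rho .
\end{equation}

\section{Construction of the diffeomorphism}\label{sec:diffeo}

\begin{proof}[Proof of proposition~\ref{prop:diffeo}]
Let $G$ be the set of $(v,t)\in\Omega$ such that no $t'\in[0,t)$ is conjugate to $t$ along the geodesic issued from $v$. This set is the same for both metrics. It is open, because conjugacy is a closed condition on pairs of times that are at least $\rho$ apart. It contains all points of $\Omega$ with $t<\rho$.

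We first check that $P_i(G)=\intr M_i$. Given $x\in\intr M_i$, take a shortest curve from $\p M_i$ to $x$. It is a geodesic $\gamma^i_v|_{[0,t]}$ such that $(v,t)\in\Omega$ and $p_v$ annihilates $T\p M_i$. For small $\eps>0$, the exterior normal segment $\gamma^i_v|_{[-\eps,0]}$ is a shortest curve from $\gamma^i_v(-\eps)$ to $\p M_i$. Every curve from $\gamma^i_v(-\eps)$ to $x$ meets $\p M_i$, and so has length at least $\eps+t$. Thus $\gamma^i_v|_{[-\eps,t]}$ is minimizing, and no time in $(-\eps,t)$ is conjugate to $t$. Hence $(v,t)\in G$.

Let $(a,b)\in Z_1^*$ with $a,b\in G$, and take $c$ from lemma~\ref{lma:limit}. Since $K(a+c)=K(a)$ and $a\in G$, we have $c\geq0$. Since $K(b-c)=K(b)$ and $b\in G$, we have $c\leq0$. So $P_2(a)=P_2(b)$. By density and by symmetry in the indices,
\[
P_1(a)=P_1(b)\iff P_2(a)=P_2(b)\qquad\text{for all }a,b\in G.
\]
The maps $P_i\colon G\to\intr M_i$ are thus surjective submersions with the same fibers. So there is a diffeomorphism $\Psi\colon\intr M_1\to\intr M_2$ with $\Psi\circ P_1=P_2$ on $G$.

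Finally, choose a smooth section $\nu\colon\p M_1\to\Gamma$. For small $t\geq0$ the maps $(z,t)\mapsto P_i(\nu(z),t)$ are collar coordinates on $M_i$, and in these coordinates $\Psi$ is the identity. Hence $\Psi$ extends to a diffeomorphism $M_1\to M_2$ that equals $\xi$ on the boundary. Its differential agrees with $\Xi$ on $T\p M_1$ and on $\nu$, and so on $\p TM_1$.
\end{proof}

\section{Geodesics leaving the manifold}\label{sec:boundary}

In this section we prove proposition~\ref{prop:boundary}. We identify $M_1=M_2=M$ by $\Psi$, and keep the notation $SM_i$ for the unit sphere bundle of $F_i$. Then $\Xi$ is the identity, $F_1=F_2$ on $\p TM$, and $u_1=u_2$ on $G$. As $G$ contains all short times, $F_1=F_2$ on a neighborhood in $TM$ of each $v\in\Gamma$. By continuity of the derivatives,
\begin{equation}\label{eq:inward}
F_1-F_2\text{ is flat at all non-zero inward and tangential vectors in }\p TM .
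\end{equation}

\subsection{Reversible metrics}

\begin{proof}[Proof of proposition~\ref{prop:boundary} when $F_1$ and $F_2$ are reversible]
Flatness at outward vectors follows from \eqref{eq:inward} by symmetry. Let $v\in\Gamma^*$ be such that $w=-\sigma_1(v)$ also lies in $\Gamma^*$. Such $v$ are dense by lemma~\ref{lma:generic}. Put $T=\tau(v)=\tau(w)$. For $0<t<T$ the pair $((v,t),(w,T-t))$ lies in $Z_1^*$. By lemma~\ref{lma:limit} there is $t'\in[0,T]$ with
\[
K(v,t')=K(v,t),\qquad\gamma^2_v(t')=\gamma^2_w(T-t').
\]
By the first equation each $t'$ arises from only finitely many $t$, so the second holds for infinitely many $t'$. At an accumulation point of these, the $F_2$-geodesics $t'\mapsto\gamma^2_v(t')$ and $t'\mapsto\gamma^2_w(T-t')$ have the same position and velocity. So they coincide, and $\sigma_2(v)=-w=\sigma_1(v)$. By continuity $\sigma_1=\sigma_2$ on $\Gamma^*$.
\end{proof}

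\subsection{Irreversible metrics}

Here the exit vector cannot be found by reversing the geodesic. We show instead that any discrepancy between the two exit maps creates a trapped geodesic tangent to the boundary. The tool is the following lemma, which says that matching preserves small angles. It holds equally with the indices exchanged.

\begin{lemma}\label{lma:angle}
Let $(a_k,b_k)\in Z_1^*$ be matched pairs with bounded shifts $c_k$. Suppose that $u_1(a_k)$ and $u_1(b_k)$ have a common limit, and that $u_2(a_k+c_k)\to A_\infty$ and $u_2(b_k-c_k)\to B_\infty$. Then $A_\infty=B_\infty$.
\end{lemma}

\begin{proof}
We drop the index $k$ and write
\[
A=u_1(a),\quad B=u_1(b),\quad A'=u_2(a+c),\quad B'=u_2(b-c).
\]
Differentiating \eqref{eq:matched} in time gives
\[
\der\chi(A)=\lambda A',\quad\der\chi(B)=\mu B',\qquad\text{where }\lambda=1+\der c(A),\quad\mu=1-\der c(B).
\]
For $a=(v,t)$ we have $K(v,s)=K(v,s+c(\gamma_v^1(s)))$ for all $s$ near $t$. So $\lambda$ is the number $\kappa$ of lemma~\ref{lma:wronskian} for the times $t$ and $t+c$, and similarly for $\mu$. Hence $\lambda$ and $\mu$ stay in a compact subset of $(0,\infty)$.

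The same differentiation applies to all $a'$ and $b'$ near $a$ and $b$. On the tangent space at $P_1(a)$ it gives
\begin{equation}\label{eq:randers}
F_2\circ\der\chi=F_1+\der c\ \text{ near }A,\qquad F_2\circ\der\chi=F_1-\der c\ \text{ near }B.
\end{equation}
Taking first derivatives in the fiber and adding, we find $(p_{A'}+p_{B'})\circ\der\chi=p_A+p_B$. Evaluation on $A$ and on $B$ yields
\[
\lambda\,(1+p_{B'}(A'))=1+p_B(A)\to2,\qquad\mu\,(1+p_{A'}(B'))=1+p_A(B)\to2 .
\]
Therefore $p_{B_\infty}(A_\infty)>-1$ and $p_{A_\infty}(B_\infty)>-1$.

Let $h_y$ denote the fiber Hessian of the relevant Finsler function at $y$. It is positive semidefinite with kernel $\R y$, and homogeneous of degree $-1$ in $y$. The second derivative of \eqref{eq:randers} at $A$ in the direction $B$ gives
\[
\lambda^{-1}\mu^2\,h_{A'}(B',B')=h_A(B,B)\to0 .
\]
So $B_\infty=rA_\infty$ for some $r\neq0$. The two inequalities above say that $1/r>-1$ and $r>-1$, which excludes $r<0$. As both vectors have unit length, $r=1$.
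\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:boundary} when $\pi(\T_1)\cap\p M=\emptyset$]
We proceed in four steps.

\medskip
\textbf{(I)} We compare the exit maps. The sets $V_i=\pi(\sigma_i(\Gamma^*))$ are open and dense in $\p M$. Let $v\in\Gamma^*$ and $z=\pi(\sigma_1(v))$. Near $(v,\tau(v))$, the set $\overline\Omega$ is a manifold with boundary, and $P_1$ and $P_2$ are submersions from it to $M$. They have the same kernel, and both take the boundary submersively to $\p M$. Hence $P_2=\psi\circ P_1$ there, where $\psi$ is a boundary preserving diffeomorphism defined near $z$ in $M$. Differentiating in time gives $u_2=\der\psi\circ u_1$. In particular,
\begin{equation}\label{eq:outward}
\sigma_2(v)=\der\psi(\sigma_1(v)),\qquad F_1=F_2\circ\der\psi\ \text{ near }\sigma_1(v).
\end{equation}

The germ of $\psi$ depends only on $z$. To see this, let $\tilde v\in\Gamma^*$ also exit at $z$ for $F_1$. Every interior point near $z$ equals $P_1(a)=P_1(b)$ for some $a,b\in\Omega^*$ near $(v,\tau(v))$ and $(\tilde v,\tau(\tilde v))$. The number $c$ of lemma~\ref{lma:limit} satisfies $|c|<\rho$, since neither $a+c$ nor $b-c$ lies beyond the exit time. By \eqref{eq:gap} we have $c=0$, and so $P_2(a)=P_2(b)$.

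The germs therefore define a smooth map $\eta\colon V_1\to V_2$, $\eta(z)=\psi(z)$, and a bundle map $H=\der\psi$ over it with $\sigma_2=H\circ\sigma_1$. Exchanging the metrics gives their inverses. A unit vector $w\in T\p M$ over $V_1$ is a limit of vectors $\sigma_1(v_k)$ with $v_k\in\Gamma^*$. Then $\sigma_2(v_k)\to Hw$, so $Hw$ is again a unit vector tangent to $\p M$.

\medskip
\textbf{(II)} Let $w$ and $v_k$ be as above, with $Hw\neq w$. We claim that one of the following holds for the flow of $F_1$.
\begin{enumerate}[(a)]
\item The orbit of $Hw$ reaches $w$ after a time at least $2\rho$, staying over $M$ in between.
\item The forward orbit of $Hw$ and the backward orbit of $w$ stay over $M$ forever.
\end{enumerate}
Choose $v_k'\in\Gamma$ with the same base point as $\sigma_2(v_k)$ and with $v_k'\to Hw$. There are points of $Z_2$ arbitrarily close to $((v_k',0),(v_k,\tau(v_k)))$. By lemma~\ref{lma:matched} we can choose matched pairs $(a_k,b_k)\in Z_2^*$ such that the time component of $a_k$ tends to zero and
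\[
u_1(a_k)=u_2(a_k)\to Hw,\qquad u_2(b_k)\to Hw,\qquad u_1(b_k)\to w .
\]
Their shifts satisfy $a_k+c_k\in\Omega$ and $b_k-c_k\in\Omega$. By \eqref{eq:gap}, for large $k$ we have $c_k=0$ or $c_k\geq\rho$. The $F_1$-geodesics with initial vectors $u_1(a_k)$ and $u_1(b_k)$ stay in $M$ during $[0,c_k]$ and $[-c_k,0]$, respectively. If the shifts are unbounded, we get (b). Otherwise we may assume $c_k\to c$, and lemma~\ref{lma:angle} gives $\phi^1_c(Hw)=\phi^1_{-c}(w)$. Here $c\neq0$ because $Hw\neq w$. This gives (a).

\medskip
\textbf{(III)} We show that $\eta=\id$. Since $\eta$ is a homeomorphism between open dense subsets of $\p M$, Baire's theorem gives a dense set of points $z$ at which all the iterates $\eta^j$, $j\in\Z$, are defined. Take such a $z$ and a unit vector $w_0\in T_z\p M$, and suppose that $Hw_0\neq w_0$. The vectors $w_j=H^jw_0$ satisfy $w_{j+1}\neq w_j$, so step (II) applies to each of them.

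For $j=0,1,2,\dots$, either the backward orbit of $w_j$ stays over $M$ forever, or it reaches $w_{j+1}$ over $M$ after a time at least $2\rho$. So the backward orbit of $w_0$ stays over $M$ forever. Using $j=-1,-2,\dots$ gives the same for the forward orbit. Thus $w_0\in\T_1$, contrary to the assumption. Hence $\eta(z)=z$ on a dense set, and so on $V_1$.

\medskip
\textbf{(IV)} Let $\psi$ be one of the maps from step (I), defined on a small open set $U\subset M$. It is the identity on $U\cap\p M$. We show that it agrees with the identity to infinite order there. By \eqref{eq:outward} and the density of $\sigma_1(\Gamma^*)$, the function $F_1-F_2\circ\der\psi$ is flat at all non-zero outward and tangential vectors over $U\cap\p M$. Together with \eqref{eq:inward}, this shows that $F_2\circ\der\psi-F_2$ is flat at each non-zero tangential vector $w$.

In particular, $\der\psi$ preserves the fundamental tensor $g_w$ of $F_2$. It also fixes the tangent hyperplane of $\p M$ pointwise and preserves its sides. So $H=\id$, and $\sigma_1=\sigma_2$.

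Now use coordinates $x=(x',x^n)$ with $\p M=\{x^n=0\}$. Suppose inductively that
\[
\psi(x)=x+(x^n)^mW(x')+O((x^n)^{m+1})
\]
for some $m\geq2$. Then
\[
F_2(\psi(x),\der\psi(y))^2-F_2(x,y)^2=2m\,(x^n)^{m-1}\,y^n\,g_y(y,W)+O((x^n)^m).
\]
So $y\mapsto y^ng_y(y,W)$ is flat at $y=w$, and hence so is $y\mapsto g_y(y,W)$. The derivative of the latter at $w$ is $g_w(\cdot,W)$, so $W=0$. This completes the induction.

Consequently $F_1-F_2$ is flat at the outward vectors over $V_1$. By density it is flat at all outward vectors, and \eqref{eq:inward} covers the rest.
\end{proof}

\section{Conjugacy of the flows and trapped geodesics}\label{sec:trapped}

In this section we prove proposition~\ref{prop:dichotomy}, so we assume \eqref{eq:cond}. Put $\widetilde M=\widetilde M_1$ and $E=\widetilde M\setminus M$. By proposition~\ref{prop:boundary}, setting $F_2=F_1$ over $E$ gives a smooth extension of $F_2$, and we use this extension from now on. The restrictions of $u_2$, $P_2$ and $K$ to $\overline\Omega$ are not affected. Let $\NT=S\widetilde M_1\setminus\T_1$. This is the open invariant set of $F_1$-unit vectors whose geodesics visit $E$.

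\begin{lemma}\label{lma:conjugacy}
There is a smooth map $\Phi$ from $\NT$ to the unit sphere bundle of $F_2$ such that $\Phi\circ\phi^1_t=\phi^2_t\circ\Phi$, $\Phi=\id$ over $E$, and $\Phi\circ u_1=u_2$ on $\Omega$.
\end{lemma}

\begin{proof}
We claim that if $u$ and $\phi^1_Tu$ both lie over $E$, with $T>0$, then $\phi^2_Tu=\phi^1_Tu$. By continuity we may assume that $u$ is regular for $F_1$. Then $\gamma^1_u|_{[0,T]}$ passes through $M$ finitely many times, entering each time with a vector $v\in\Gamma_1^*$. The identity $\phi^1_{\tau(v)}v=\phi^2_{\tau(v)}v$ holds on $\Gamma^*$ by proposition~\ref{prop:boundary}, and on $\Gamma_1^*$ by continuity. Between the passages the two metrics agree. This proves the claim.

For $u\in\NT$ choose $t$ such that $\phi^1_tu$ lies over $E$, and put $\Phi(u)=\phi^2_{-t}\phi^1_tu$. By the claim this does not depend on $t$. So $\Phi$ is smooth and has the first two properties. The last one holds because $\phi^1_{-\eps}v=\phi^2_{-\eps}v$ lies over $E$ for $v\in\Gamma$ and small $\eps>0$.
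\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:dichotomy}]
Let $f=\pi\circ\Phi$, so that $f\circ u_1=P_2$ on $\Omega$. Consider the open set
\[
D_0=\{x\in\intr M;\ f(u)\neq x\text{ for some }u\in\NT\text{ over }x\}.
\]
If $D_0$ is empty, then $f=\pi$ on $\NT$ by continuity. Differentiating along the flow gives $\Phi(u)=u$, and so $F_2(u)=1=F_1(u)$ for all $u\in\NT$. This is the first alternative.

Suppose that $D_0\neq\emptyset$. The set $D=D_0\cap P_1(\Omega^*)$ is open and non-empty, and we show that it is exceptional. By proposition~\ref{prop:diffeo}, over each interior point $x$ there is a vector $u\in u_1(G)$, and it satisfies $f(u)=x$. So for $x\in D$ the map $f$ takes at least two values on $\NT\cap\pi^{-1}(x)$.

\medskip
\emph{Proof of} (E1). Let $x=P_1(a)\in D$ with $a=(v,t)\in\Omega^*$. Suppose that there are neighborhoods $U_k$ shrinking to $x$ such that $SU_k\setminus\T_1$ is connected. We may take them nested. Then
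\[
L=\bigcap_k\overline{f(SU_k\setminus\T_1)}
\]
is compact and connected, and it has at least two points.

Let $y\in L$. By lemma~\ref{lma:generic} there are $b_k\in\Omega^*$ with $P_1(b_k)\to x$ and $P_2(b_k)\to y$. Since $P_1$ is a submersion, there are $a_k\to a$ with $P_1(a_k)=P_1(b_k)$. By lemma~\ref{lma:matched} we may assume that these pairs are matched. The lengths of the geodesics $b_k$ may be unbounded, but the shifts $c_k$ are bounded because $a_k+c_k\in\Omega$. After passing to a subsequence, $c_k$ converges to an element $c$ of the finite set
\[
\Lambda=\{c;\ 0\leq t+c\leq\tau(v),\ K(a+c)=K(a)\},
\]
and $u_2(b_k-c_k)$ converges to an $F_2$-unit vector $w$ at the point $P_2(a+c)$. Let $e_c$ be the restriction of $\pi\circ\phi^2_c$ to the $F_2$-unit sphere at this point. Then $y=e_c(w)$.

The identity $K(b_k-c_k)=K(b_k)$ says that the differential of $\pi\circ\phi^2_{c_k}$ at $u_2(b_k-c_k)$ annihilates the tangent space of the unit sphere. In the limit we obtain $\der_we_c=0$. Therefore, for any smooth function $\zeta\colon\widetilde M\to\R$, the set $\zeta(L)$ consists of critical values of the finitely many smooth functions $\zeta\circ e_c$, $c\in\Lambda$. By Sard's theorem it has measure zero, and being an interval it is a point. As $\zeta$ is arbitrary, $L$ is a single point. This contradiction proves (E1).

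\medskip
\emph{Proof of} (E2). Let $u\in SD\setminus\T_1$. There is $u'\in\NT$ with the same base point and $f(u')\neq f(u)$. By lemmas~\ref{lma:generic} and~\ref{lma:matched}, the pair $(u,u')$ is a limit of pairs $(u_1(a),u_1(b))$ with $(a,b)$ matched. Close to the limit we have $P_2(a)\neq P_2(b)$, so the shift $c$ is not zero. Let $a'$ range over a small connected neighborhood of $a$ in the fiber of $P_1$. By \eqref{eq:matched} the point $P_2(a'+c)$ is constant. Since $K_1=K_2$, the point $P_1(a'+c)$ is constant as well. Thus $u_1(a)$ refocuses for $F_1$, and (E2) follows.
\end{proof}

\section{Non-uniqueness}\label{sec:nonunique}

\begin{proof}[Proof of theorem~\ref{thm:nonunique}]
(i) Let $\beta\geq0$ be a non-zero smooth function on $SM$, supported in the interior of $\T$ and away from the boundary. If $F$ is reversible, then $\T$ is symmetric and we take $\beta$ even. Extend $\beta$ homogeneously of degree zero. For small $\eps>0$ the function $F'=(1+\eps\beta)F$ is a Finsler function. The orbits that start in $\pin SM$ never meet $\T$, so they are the same for $F$ and $F'$. Hence the data agree. The dual unit balls of $F'$ contain those of $F$, strictly over an open set. So $F'$ has the larger Holmes--Thompson volume, and the two manifolds are not isometric.

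\medskip
(ii) Fix a small $r>0$ and a number $s_0>\pi-r$. On the closed ball $M=\{0\leq s\leq s_0\}$ with polar coordinates $(s,\omega)$, let $F$ be the Riemannian metric $\der s^2+m(s)^2\der\omega^2$, where $m(s)=\sin s$ for $s\leq\pi-r$, $m>0$ on $(0,s_0]$, and $m'(s_0)>0$. The boundary is strictly convex, and the region $\{s<\pi-r\}$ is a round sphere with a small cap removed. Let $\iota$ be the antipodal map of this sphere. Let $O$ be a small ball centered on the equator $\{s=\pi/2\}$, and put $\widehat O=O\cup\iota(O)$.

By Clairaut's relation, a geodesic from $\p M$ that enters the spherical region crosses it exactly once, along an arc of a great circle that meets the removed cap. So in $\widehat O$ its direction is close to $-\p_s$ or to $\p_s$. We call it \emph{descending} or \emph{ascending} accordingly. It is descending through $x\in\widehat O$ at time $t$ if and only if it is ascending through $\iota(x)$ at time $t+\pi$.

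Let $\psi_1\neq\id$ be a diffeomorphism that is supported in $O$ and $C^\infty$-close to the identity. Let $\psi_2=\iota\circ\psi_1^{-1}\circ\iota$, which is supported in $\iota(O)$. Over $\widehat O$ choose a cutoff function $\beta$, homogeneous of degree zero, that equals one within the angle $\pi/4$ of $\p_s$ and vanishes where $\der s\leq0$. Define Finsler functions by $F_i=F$ away from $\widehat O$ and
\[
F_i^2=(1-\beta)F^2+\beta\,(F\circ\der\psi_i^{-1})^2\qquad\text{over }\widehat O .
\]
For $v\in\pin SM$ we then have $\gamma^i_v=\psi_i\circ\gamma_v$ while $\gamma_v$ is ascending in $\widehat O$, and $\gamma^i_v=\gamma_v$ at all other times.

Intersections outside $\widehat O$, and intersections of two ascending or of two descending geodesics, occur at the same times for $F_1$ and $F_2$. If $\gamma_v$ is descending at time $t_1$ and $\gamma_w$ is ascending at time $t_2$, then applying $\iota$ shows that
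\[
\gamma_v(t_1)=\psi_1(\gamma_w(t_2))\iff\psi_2(\gamma_v(t_1+\pi))=\gamma_w(t_2-\pi).
\]
So the remaining intersections for $F_1$ and for $F_2$ are in a bijection that preserves $v$, $w$ and $t_1+t_2$. Thus the two metrics have the same broken scattering data, with $\Xi=\id$.

Suppose that $\Psi$ extends $\Xi$ and that $F_1=F_2\circ\der\Psi$ on the open set $SM\setminus\T_1$. Then $\Psi\circ\gamma^1_v=\gamma^2_v$ for all $v\in\pin SM$. Through each $x\in O$ there is a descending radial geodesic, which gives $\Psi(x)=x$. There is also an ascending one, which gives $\Psi(\psi_1(x))=\psi_2(x)=x$. Hence $\psi_1=\id$, a contradiction.
\end{proof}

\end{document}
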